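\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\def\one{\mathbf{1}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Exact Range of Restriction Estimates under the
Mockenhaupt-Mitsis-Bak-Seeger Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<\beta\le\alpha<d$. We find all pairs $(q,p)$, endpoints included, for which a ball condition of order $\alpha$ and Fourier decay of order $\beta/2$ imply an $L^q\to L^p$ extension estimate in $\RR^d$. We also construct a single measure, with support of dimension $\alpha$, that obeys these estimates and no others. If the Mockenhaupt-Mitsis-Bak-Seeger exponent is at most $4$, it is sharp even for bounded functions. If it exceeds $4$, it can always be lowered by taking $q>2$.
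\end{abstract}

\section{Introduction}

For a measure $\mu$ on $\RR^d$ and $f\in L^1(\mu)$, we write
$$
\widehat{f d\mu}(\xi)=\int e^{-2\pi i x\cdot\xi}f(x)\,d\mu(x)\qquad\forall\xi\in\RR^d.
$$
An integrable function $\Psi$ is identified with the measure $\Psi\,dx$, except that for a $\ZZ^d$-periodic function the hat denotes Fourier coefficients. Balls are open, and $q'$ is the exponent conjugate to $q$. We use $X\lesssim Y$ when $X\le CY$ for some constant $C$, and $X\approx Y$ when $X\lesssim Y\lesssim X$.

Let $\alpha,\beta\in(0,d)$. This paper concerns finite Borel measures $\mu$ such that
\begin{align}
\label{A} \mu(B(x,r))&\lesssim r^\alpha\quad\forall x\in\RR^d,\ r>0,\\
\label{B} |\widehat\mu(\xi)|&\lesssim(1+|\xi|)^{-\beta/2}\quad\forall\xi\in\RR^d.
\end{align}
Since \eqref{B} implies \eqref{A} with exponent $\beta/2$ (see \cite{mit}), one may assume $\beta\le2\alpha$. We ask for which $1\le p,q\le\infty$ these hypotheses imply
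\begin{equation}\label{R}
\|\widehat{f d\mu}\|_p\lesssim\|f\|_{L^q(\mu)}\qquad\forall f\in L^q(\mu).
\end{equation}
Put
$$
\kappa=\frac{2(d-\alpha)}{\beta},\qquad p_0=2+\kappa,\qquad p_*=2+2\kappa=\frac{4d-4\alpha+2\beta}{\beta}.
$$
The basic positive result is due to Mockenhaupt \cite{mock} and Mitsis \cite{mit}, and at the endpoint to Bak and Seeger \cite{BS}.

\begin{thm}\label{mmbs}
If $\mu$ obeys \eqref{A} and \eqref{B}, then \eqref{R} holds for $q=2$ and $p\ge p_*$.
\end{thm}

Hambrook and {\L}aba \cite{HL} and Chen \cite{chen} showed that $p_*$ cannot be lowered when $d=1$ and $\beta\le\alpha$. Hambrook and {\L}aba \cite{HL2} then did the same for $d\ge2$ and $d-1<\beta\le\alpha<d$. The remaining cases on the line were settled in \cite{FHR1} and \cite{LL}. The strongest sharpness result we know of is that of Fraser, Hambrook and Ryou \cite{FHR2}.

\begin{thm}\label{fhr}
Let $\beta<2\alpha$ and $1<q<\infty$. There is a probability measure on $\RR^d$ that obeys \eqref{A} and \eqref{B} with all exponents smaller than $\alpha$ and $\beta$, respectively, and for which \eqref{R} fails whenever $p<(1+\kappa)q'$.
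\end{thm}

Interpolation of Theorem \ref{mmbs} with the trivial $L^1\to L^\infty$ bound matches Theorem \ref{fhr} when $q\le2$. For $q>2$ there is a gap, and as $q\to\infty$ the two theorems differ by a factor of two in $p$. This is the range of $q$ in which the restriction conjecture for the sphere is posed. Estimates with $p<p_*$ are known for special measures \cite{CS,LW} and under other hypotheses \cite{CFO,chen2}, but those results do not decide what follows from \eqref{A} and \eqref{B}.

The answer depends on the position of $p_0$ relative to the even integers. For $t>2$, define
$$
\Gamma(t)=\min\left\{p:\ \frac p2+\left\lfloor\frac p2\right\rfloor\ge t\right\}.
$$
Explicitly, $\Gamma(t)=\min\{2k,\,2t-2k+2\}$ if $k\in\NN$ and $2k-2\le t\le2k$. Our main result is the following.

\begin{thm}\label{main}
Let $d\ge1$ and $0<\beta\le\alpha<d$.
\begin{enumerate}
\item[(a)] Every finite measure that obeys \eqref{A} and \eqref{B} satisfies \eqref{R} whenever
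\begin{equation}\label{range}
p\ge(1+\kappa)q',\qquad p\ge\Gamma(p_0),\qquad p>p_0.
\end{equation}
\item[(b)] There is a probability measure $\nu$ that obeys \eqref{A} and \eqref{B}, has compact support of Hausdorff dimension $\alpha$, and satisfies \eqref{R} for no other pair $(q,p)$.
\end{enumerate}
\end{thm}

The last condition in \eqref{range} is redundant unless $p_0$ is an even integer. We point out three consequences.

First, the case $q=2$ extends the theorem of \cite{HL2} to all $0<\beta\le\alpha<d$, with one measure for all $p$ and no loss in \eqref{A} or \eqref{B}. If $\alpha=\beta$, the support of $\nu$ is a Salem set.

Second, $\Gamma(p_0)=p_*$ when $p_*\le4$. In that case $\nu$ obeys no estimate with $p<p_*$, even for bounded $f$. This applies to $\alpha=\beta=d-1$ for every $d\ge3$. Thus no estimate for the sphere below the Stein-Tomas exponent, beginning with Bourgain's \cite{bourgain}, is a consequence of \eqref{A} and \eqref{B}.

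Third, $\Gamma(p_0)<p_*$ when $p_*>4$, and then part (a) goes beyond Theorem \ref{mmbs}. For $d=2$ and $\alpha=\beta=1$, \eqref{range} reads $p\ge3q'$, $p>4$. So the full restriction theorem for the circle \cite{fefferman,zygmund} does follow from \eqref{A} and \eqref{B} alone.

For $\beta>\alpha$ we have a partial answer.

\begin{thm}\label{second}
Let $0<\alpha<\beta<d$ and $\beta\le2\alpha$, and put $D=2d/\beta$.
\begin{enumerate}
\item[(a)] Theorem \ref{main}(a) remains true.
\item[(b)] There is a probability measure $\nu$ that obeys \eqref{A} and \eqref{B}, has compact support of Hausdorff dimension $\beta$, and satisfies \eqref{R} only if $p\ge(1+\kappa)q'$, $p\ge\Gamma(D)$ and $p>D$.
\item[(c)] If $D$ lies in none of the intervals $[2j,2j+\frac1{2j+1})$, $j\in\NN$, then \eqref{B} implies \eqref{R} for $q=\infty$ and all $p>\Gamma(D)$.
\end{enumerate}
\end{thm}

This gives the exact range of $p$ when $q\le2$ or $(1+\kappa)q'>\Gamma(p_0)$, and the critical exponent for $q=\infty$ when $D$ is as in (c). We have not determined the whole region when $\beta>\alpha$.

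The first condition in \eqref{range} is forced by lattices carrying a small part of the mass, an idea that originates in \cite{HL} and also underlies \cite{FHR2}. The second needs an example in which $f$ is spread over a fixed proportion of the mass. We use the cone $\{s(1,t,t^2,\dots)\}$ over the moment curve in a field with $Q$ elements. Frequencies correspond to polynomials in $t$, and the non-trivial Fourier coefficients of the cone are $O(Q^{-1})$. After multiplication by the quadratic character of $s$, the coefficient at every non-zero perfect square has size about $Q^{-1/2}$. For the quadratic cone in three variables, a Gauss sum obstruction to estimates below $L^4$ was found by Mockenhaupt and Tao \cite[Section 7]{MT}. We move the cone to $\RR^d$ by means of lacunary products, a device familiar from the majorant problem \cite{GR}, and we truncate the last factor to reach non-integer $p_0$. The examples are then combined by a Baire category argument in the manner of K\"orner \cite{korner}. This occupies Sections \ref{sec-poly}--\ref{sec-nu}.

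For the positive result we write $p=2j+2+2\theta$ with $j\in\NN$ and $0\le\theta<1$, and regard $|\widehat{fd\mu}|^{2j}$ as a weight. The majorant property of even exponents, observed by Hardy and Littlewood (see \cite{MT} for its role in restriction theory), gives a weighted $L^2$ estimate. We use this estimate in place of Plancherel's theorem in the argument of Bak and Seeger. This is done in Sections \ref{sec-sigma}--\ref{sec-claim}. Section \ref{sec-bounded} proves Theorem \ref{second}(c).

\section{The trigonometric polynomials $\phi$ and $\psi$}\label{sec-poly}

Until the end of Section \ref{sec-nu} we assume $\beta\le2\alpha$ and write
$$
p_1=2+\frac{2(d-\max\{\alpha,\beta\})}{\beta},\qquad n=\lfloor p_1\rfloor+1.
$$
Thus $p_1=p_0$ in Theorem \ref{main} and $p_1=D$ in Theorem \ref{second}.

Let $Q,H\ge1$. A \emph{$(Q,H)$-kernel} is a non-negative trigonometric polynomial $\phi$ with frequencies in $\ZZ^d\cap[-H,H]^d$ such that
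\begin{gather}
\label{ker1}\widehat\phi(0)=1,\qquad|\widehat\phi(a)|\lesssim Q^{-1}\quad\forall a\ne0,\\
\label{ker2}\int_{B(x,r)}\phi\lesssim r^d+Q^{-2}\min\{1,(Hr)^d\}\quad\forall x\in\RR^d,\ r>0,
\end{gather}
with constants depending only on $d,\alpha,\beta$. For $h\in\NN$, the Fej\'er kernel
$$
\cK_h(x)=\sum_{|a|_\infty<h}\ \prod_{l=1}^d\Big(1-\frac{|a_l|}{h}\Big)e^{2\pi ia\cdot x}
$$
has mean $1$ and satisfies
\begin{equation}\label{fejer}
0\le\cK_h(x)\lesssim\prod_{l=1}^d h\,(1+h\operatorname{dist}(x_l,\ZZ))^{-2}.
\end{equation}
In particular, $\cK_{\lceil H\rceil}$ is a $(1,H)$-kernel.

\begin{lemma}\label{cone}
Let $\ell$ be an odd prime, $Q=\ell^d$, and $\ell^2\le H<\ell^n$. There is a $(Q,H)$-kernel $\phi$ such that
\begin{equation}\label{phi-L2}
\sum_a|\widehat\phi(a)|^2\gtrsim H^dQ^{-2}.
\end{equation}
Moreover, for each integer $1\le k\le Q/2$ there is a trigonometric polynomial $\psi$ with $|\psi|\le\phi$ such that $|\widehat\psi|\gtrsim Q^{-1/2}$ at $\gtrsim\min\{Q^k,H^dQ^{1-k}\}$ frequencies.
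\end{lemma}

\begin{proof}
Identify the additive group of the field $\FF=\FF_Q$ with $(\ZZ/\ell\ZZ)^d$, and write $\bar a\in\FF$ for the class of $a\in\ZZ^d$. Fix a non-trivial additive character $\mathbf e$ of $\FF$. There is a bijection $y:\FF\to\ell^{-1}\ZZ^d/\ZZ^d$ such that $\mathbf e(z\bar a)=e^{-2\pi ia\cdot y(z)}$ for all $z$ and $a$. Define
$$
h_i=\big\lceil\tfrac12\min\{\ell,H\ell^{-i}\}\big\rceil,\qquad
K_{s,t}(x)=\prod_{i=0}^{n-1}\cK_{h_i}\big(\ell^ix-y(st^i)\big),\qquad
\phi=\EE K_{s,t},
$$
where $\EE$ is the average over $s\in\FF\setminus\{0\}$ and $t\in\FF$. Note that $h_0=h_1=(\ell+1)/2$ and $\prod h_i\approx H$.

For $\mathbf a=(a_0,\dots,a_{n-1})$ with $a_i\in\ZZ^d$ and $|a_i|_\infty<h_i$, put
$$
\xi(\mathbf a)=\sum_i\ell^ia_i,\qquad P_{\mathbf a}(t)=\sum_i\bar a_it^i.
$$
Since $|a_i|_\infty\le(\ell-1)/2$, both maps are injective. If $\ell^v\le H<\ell^{v+1}$, then $a_i=0$ for $i>v$, and so $|\xi(\mathbf a)|_\infty\le(\ell^v-1)/2+H/2\le H$. Expanding the product gives
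$$
K_{s,t}(x)=\sum_{\mathbf a}w(\mathbf a)\,\mathbf e(sP_{\mathbf a}(t))\,e^{2\pi i\xi(\mathbf a)\cdot x}.
$$
Here $0\le w\le1$, $w(0)=1$, and $w\ge2^{-nd}$ on the box $\mathcal B=\{\mathbf a:|a_i|_\infty\le h_i/2\ \forall i\}$, which has $\approx H^d$ elements. If $Z(P)$ is the number of zeros of $P$ in $\FF$, then
$$
\widehat\phi(\xi(\mathbf a))=w(\mathbf a)\,\frac{Z(P_{\mathbf a})-1}{Q-1}.
$$
As $Z(P_{\mathbf a})<n$ for $\mathbf a\ne0$, this proves \eqref{ker1}.

Let $I$ be an axis-parallel cube of side $\ell^{-2}$. The map $(s,t)\mapsto(s,st)$ is injective for $s\ne0$, so \eqref{fejer} gives
$$
\EE\,\sup_{x\in I}\ \cK_{h_0}(x-y(s))\,\cK_{h_1}(\ell x-y(st))\lesssim1.
$$
The product of the other factors of $K_{s,t}$ is $\ell^{-2}\ZZ^d$-periodic, has mean $1$, and is $\lesssim H^dQ^{-2}$. Hence $\int_I\phi\lesssim|I|=Q^{-2}$ and $\phi\lesssim H^dQ^{-2}$. These two bounds imply \eqref{ker2}. Since the $K_{s,t}$ are non-negative, we may keep only the diagonal terms in $\phi^2$ to get
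$$
\int_{[0,1]^d}\phi^2\ge Q^{-2}\sum_{\mathbf a}w(\mathbf a)^2\gtrsim H^dQ^{-2},
$$
which is \eqref{phi-L2}.

It remains to construct $\psi$. Let $V$ be the space of polynomials over $\FF$ of degree at most $2k-2$. It has $Q^{2k-1}$ elements, of which $(Q^k-1)/2$ are non-zero squares. The set $\mathcal B'=\{\mathbf a\in\mathcal B:P_{\mathbf a}\in V\}$ has $\gtrsim\min\{Q^{2k-1},H^d\}$ elements. By averaging over $V$, we find $P\in V$ such that $P+P_{\mathbf a}$ is a non-zero square for $\gtrsim Q^{1-k}|\mathcal B'|$ choices of $\mathbf a\in\mathcal B'$. Let $\eta$ be the quadratic character of $\FF$, and set
$$
\psi=\EE\,\eta(s)\,\mathbf e(sP(t))\,K_{s,t}.
$$
Clearly $|\psi|\le\phi$. Suppose that $P+P_{\mathbf a}=U^2\ne0$ with $\mathbf a\in\mathcal B'$. The sum $\sum_{s\ne0}\eta(s)\mathbf e(sU(t)^2)$ vanishes if $U(t)=0$. For every other $t$ it equals the same Gauss sum $\sum_{s\ne0}\eta(s)\mathbf e(s)$, which has modulus $Q^{1/2}$. Since $Z(U)<k\le Q/2$,
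$$
|\widehat\psi(\xi(\mathbf a))|=w(\mathbf a)\,\frac{Q^{1/2}(Q-Z(U))}{Q(Q-1)}\gtrsim Q^{-1/2},
$$
as required.
\end{proof}

\section{The perturbation $\Delta$}\label{sec-delta}

Fix a non-negative $\chi\in C_c^\infty(B(0,1/2))$ with $\int\chi=1$. Choose $c\in(0,1/2)$ and then $C_2\ge1$ so that
\begin{equation}\label{chi}
|\widehat\chi(\zeta)|\ge\tfrac12,\qquad\sum_{a\in\ZZ^d\setminus\{0\}}|\widehat\chi(\zeta+\lambda a)|\le\tfrac14\qquad\forall\,|\zeta|\le c,\ \lambda\ge C_2.
\end{equation}
A \emph{bump} of mass $m\in(0,1]$ and width $\rho>0$ is a function $b(x)=m\rho^{-d}\chi((x-x_0)/\rho)$. Given a bump, a number $Q\ge1$, and an exponent $\gamma\in[\alpha,d)$, define $R$, $L$, $H$ by
\begin{equation}\label{RLH}
R^{-\beta/2}=m/Q,\qquad(\rho L)^d=C_2^d\,mQ^{-2}R^\gamma,\qquad H=R/L.
\end{equation}
Then $R\ge1$, and a direct calculation gives
\begin{equation}\label{H}
(\rho L)^d=C_2^d\,m^{-1}R^{\gamma-\beta},\qquad H^d=C_2^{-d}\rho^d\,m\,(Q/m)^{2+2(d-\gamma)/\beta}.
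\end{equation}

\begin{lemma}\label{insert}
Suppose that $m^{-1}R^{\gamma-\beta}\ge1$, that $H\ge1$, and that $\phi$ is a $(Q,H)$-kernel. Let $\Delta(x)=b(x)(\phi(Lx)-1)$. Then
\begin{equation}\label{delta}
|\widehat\Delta(\xi)|\le C_1(R+|\xi|)^{-\beta/2},\qquad
\int_{B(x,r)}\Delta\le C_1(\rho^{-d}r^d+r^\alpha).
\end{equation}
For every trigonometric polynomial $\psi$ and $1\le p<\infty$, the function $F(x)=b(x)\psi(Lx)$ satisfies
\begin{equation}\label{transfer}
\|\widehat F\|_p\gtrsim m\rho^{-d/p}\|\widehat\psi\|_{\ell^p}.
\end{equation}
Both $C_1$ and the implied constant depend only on $d,\alpha,\beta,\chi$.
\end{lemma}

\begin{proof}
We have $\rho R\ge\rho L\ge C_2\ge1$. If $|a|_\infty\le H$, it follows that $1+|\xi|/R\lesssim1+\rho|\xi-La|$. Therefore, by \eqref{ker1},
$$
|\widehat\Delta(\xi)|\lesssim\frac mQ\sum_{|a|_\infty\le H}(1+\rho|\xi-La|)^{-2d-1}
\lesssim R^{-\beta/2}\Big(1+\frac{|\xi|}R\Big)^{-d}\le(R+|\xi|)^{-\beta/2}.
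$$
By \eqref{ker2} and \eqref{RLH},
\begin{align*}
\int_{B(x,r)}b(z)\phi(Lz)\,dz&\lesssim m(\rho L)^{-d}\big((Lr)^d+Q^{-2}\min\{1,(Rr)^d\}\big)\\
&\le\rho^{-d}r^d+R^{-\gamma}(Rr)^\alpha\le\rho^{-d}r^d+r^\alpha.
\end{align*}
This proves \eqref{delta}. For fixed $|\zeta|\le c/\rho$, the sequence $(\widehat F(La+\zeta))_{a\in\ZZ^d}$ is the convolution of $\widehat\psi$ with $(\widehat b(La+\zeta))_{a\in\ZZ^d}$. By \eqref{chi}, its $\ell^p$ norm is at least $(m/2-m/4)\|\widehat\psi\|_{\ell^p}$. The balls $B(La,c/\rho)$ are disjoint, so integration in $\zeta$ gives \eqref{transfer}.
\end{proof}

\section{The class $\cD$}\label{sec-class}

Let $[\mu]$ be the least constant for which both \eqref{A} and \eqref{B} hold. Fix $C_0>\max\{C_1,[\chi]\}$, and define
$$
\cD=\Big\{\Psi\in C_c^\infty(\RR^d):\ \Psi\ge0,\ \int\Psi=1,\ [\Psi]<C_0\Big\}.
$$
The next lemma shows that constants do not accumulate under repeated perturbations.

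\begin{lemma}\label{stable}
Let $\Psi\in\cD$, and let $\Psi_i\in C_c^\infty(\RR^d)$ be non-negative with $\|\widehat\Psi_i-\widehat\Psi\|_\infty\to0$. Suppose that
$$
|\widehat\Psi_i(\xi)-\widehat\Psi(\xi)|\le C_1(1+|\xi|)^{-\beta/2},\qquad\int_{B(x,r)}\Psi_i\le C'r^d+C_1r^\alpha,
$$
with $C'$ independent of $i,x,r$. Then $\Psi_i/\int\Psi_i\in\cD$ for all large $i$.
\end{lemma}

\begin{proof}
Since $\int\Psi_i\to1$, it suffices to prove $\limsup[\Psi_i]\le\max\{[\Psi],C_1\}$. Let $\varepsilon>0$. As $\widehat\Psi$ decays rapidly, $(1+|\xi|)^{\beta/2}|\widehat\Psi_i(\xi)|$ is at most $C_1+\varepsilon$ outside a fixed ball. Inside that ball it is at most $[\Psi]+o(1)$.

For $r$ below a fixed $r_0>0$, we have $\int_{B(x,r)}\Psi_i\le(C_1+\varepsilon)r^\alpha$. For $r\ge r_0$, take a smooth $u$ with $\one_{B(0,1)}\le u\le\one_{B(0,1+\varepsilon)}$. Integrating against $u((\cdot-x)/r)$ gives
$$
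r^{-\alpha}\int_{B(x,r)}\Psi_i\le(1+\varepsilon)^\alpha[\Psi]+r_0^{-\alpha}\|\widehat u\|_1\|\widehat\Psi_i-\widehat\Psi\|_\infty.
$$
Now let $i\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The dimension of the support will be controlled by random sampling.

\begin{lemma}\label{thin}
Let $\Psi\in\cD$ and $\max\{\alpha,\beta\}<s<d$. Along a sequence $R\to\infty$, there are $\Psi_R\in\cD$ such that $\|\widehat\Psi_R-\widehat\Psi\|_\infty\to0$ and $\supp\Psi_R$ is covered by $O(R^s)$ balls of radius $1/R$ with centers in $\supp\Psi$.
\end{lemma}

\begin{proof}
Constants here may depend on $\Psi$ and $s$. Partition $\RR^d$ into cubes $I$ of volume $R^{-s}$. For each $I$ with $m_I=\int_I\Psi>0$, choose independently a point $X_I$ with density $\Psi\one_I/m_I$. Put
$$
\tau=\sum_Im_I\delta_{X_I},\qquad\Psi_R=\tau*R^d\chi(R\,\cdot).
$$
The support of $\Psi_R$ is as stated. Since $m_I\lesssim R^{-s}$, we have $\tau(B(x,r))\lesssim r^d+R^{-s}$ and $\Psi_R\lesssim R^{d-s}$. Hence
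$$
\int_{B(x,r)}\Psi_R\lesssim r^d+R^{-s}\min\{1,(Rr)^d\}\le r^d+R^{\alpha-s}r^\alpha.
$$
The mean of $\widehat\tau(\xi)$ is $\widehat\Psi(\xi)$, both functions are $O(1)$-Lipschitz, and $\sum m_I^2\lesssim R^{-s}$. By Hoeffding's inequality and a union bound over an $R^{-d}$-net, the points can be chosen so that $|\widehat\tau-\widehat\Psi|\lesssim R^{-s/2}\sqrt{\log R}$ on $B(0,R^2)$. Outside this ball, $|\widehat\chi(\xi/R)|\lesssim|\xi|^{-d}$. From
$$
\widehat\Psi_R(\xi)-\widehat\Psi(\xi)=(\widehat\tau(\xi)-\widehat\Psi(\xi))\widehat\chi(\xi/R)+\widehat\Psi(\xi)(\widehat\chi(\xi/R)-1)
$$
and $s>\beta$, we conclude that $(1+|\xi|)^{\beta/2}|\widehat\Psi_R(\xi)-\widehat\Psi(\xi)|\to0$ uniformly. Lemma \ref{stable} completes the proof.
\end{proof}

\section{The divergence of $N_{q,p}$}\label{sec-div}

Let $N_{q,p}(\mu)\in[0,\infty]$ be the best constant in \eqref{R}. We call a pair $(q,p)$ with $p<\infty$ \emph{bad} if $p<(1+\kappa)q'$, or $p<\Gamma(p_1)$, or $p=p_1$.

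\begin{lemma}\label{diverge}
Let $(q,p)$ be bad, $\Psi\in\cD$, and $\varepsilon>0$. There is $\Psi'\in\cD$ with $\supp\Psi'\subseteq\supp\Psi$, $\|\widehat{\Psi'}-\widehat\Psi\|_\infty<\varepsilon$, and $N_{q,p}(\Psi')>1/\varepsilon$.
\end{lemma}

\begin{proof}
Take a bump $b\le\Psi$, and let $\Delta$ be as in Lemma \ref{insert}. The function $\Psi+\Delta=(\Psi-b)+b\,\phi(L\,\cdot)$ is non-negative and supported in $\supp\Psi$. In each case below, $R\to\infty$ while $\rho$ stays fixed. By \eqref{delta} and Lemma \ref{stable}, $\|\widehat\Delta\|_\infty\to0$, and $\Psi+\Delta$ eventually belongs to $\cD$ after multiplication by a factor that tends to $1$.

If $|\psi|\le\phi$, then $f=b\,\psi(L\,\cdot)/(\Psi+\Delta)$, with $0/0=0$, satisfies $|f|\le1$ and $\int|f|(\Psi+\Delta)\le m+\widehat\Delta(0)\lesssim m$. Thus \eqref{transfer} gives
\begin{equation}\label{N-lower}
N_{q,p}(\Psi+\Delta)\gtrsim m^{1/q'}\rho^{-d/p}\|\widehat\psi\|_{\ell^p}.
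\end{equation}

\emph{Case 1: $p<(1+\kappa)q'$.} Take $Q=1$ and $\gamma=\alpha$, and let $m\to0$. Then $m^{-1}R^{\gamma-\beta}=R^{\alpha-\beta/2}\ge1$, and $H^d\approx\rho^dm^{-1-\kappa}$ by \eqref{H}. With $\psi=\phi=\cK_{\lceil H\rceil}$ we have $\|\widehat\psi\|_{\ell^p}\gtrsim H^{d/p}$. The right side of \eqref{N-lower} is then $\gtrsim m^{1/q'-(1+\kappa)/p}$, which tends to infinity.

\emph{Case 2: $p<\Gamma(p_1)$.} Keep $b$ fixed, take $\gamma=\max\{\alpha,\beta\}$ and $Q=\ell^d$, and let $\ell\to\infty$ through the primes. Then $m^{-1}R^{\gamma-\beta}\ge1$, and
\begin{equation}\label{H2}
H^d=C_2^{-d}\rho^dm^{1-p_1}Q^{p_1}.
\end{equation}
Since $2<p_1<n$, Lemma \ref{cone} applies for large $\ell$. Choose $k=\lfloor p/2\rfloor+1$. With a constant depending on $b$,
$$
\|\widehat\psi\|_{\ell^p}^p\gtrsim Q^{-p/2}\min\{Q^k,Q^{p_1+1-k}\}.
$$
We have $k>p/2$, and the assumption $p<\Gamma(p_1)$ says exactly that $p_1+1-k>p/2$. So \eqref{N-lower} again tends to infinity.

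\emph{Case 3: $p=p_1$.} Here one perturbation gives only a bounded gain, and we have to iterate. Use the parameters of Case 2. As $H^dQ^{-2}\to\infty$, the term $a=0$ may be removed from \eqref{phi-L2}. H\"older's inequality then gives $\sum_{a\ne0}|\widehat\phi(a)|^p\gtrsim H^dQ^{-p}$. By \eqref{transfer} with $\psi=\phi-1$, and by \eqref{H2},
$$
\|\widehat\Delta\|_p^p\ge c_1m
$$
for large $\ell$, where $c_1>0$ is independent of $\Psi$ and $b$. Since $\widehat\Psi\in L^p$ and $\widehat\Delta\to0$ uniformly, integrating separately over a large ball and its complement shows that
\begin{equation}\label{gain}
\liminf_{\ell\to\infty}\|\widehat\Psi+\widehat\Delta\|_p^p\ge\|\widehat\Psi\|_p^p+c_1m.
\end{equation}

Partition $\RR^d$ into cubes $I$ of small side $\rho$. At the center of each cube with $\inf_I\Psi>0$, place a bump of width $\rho$ and mass $\rho^d\inf_I\Psi/(2\|\chi\|_\infty)$. These finitely many bumps have disjoint supports, lie below $\Psi/2$, and have total mass at least $c_2=1/(4\|\chi\|_\infty)$. Perturb them one at a time, normalizing after each step and taking $\ell$ large each time. The unused bumps stay below the current density, because the normalizing factors are as close to $1$ as we wish. By \eqref{gain}, we obtain an element of $\cD$, supported in $\supp\Psi$, whose Fourier transform is uniformly as close to $\widehat\Psi$ as we wish and has $p$-th power integral at least $\|\widehat\Psi\|_p^p+c_1c_2/2$.

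The gain $c_1c_2/2$ does not depend on $\Psi$. Finitely many repetitions therefore give $\Psi'$ with $\|\widehat{\Psi'}-\widehat\Psi\|_\infty<\varepsilon$ and $N_{q,p}(\Psi')\ge\|\widehat{\Psi'}\|_p>1/\varepsilon$.
\end{proof}

\section{The measure $\nu$}\label{sec-nu}

We now prove part (b) of Theorems \ref{main} and \ref{second}. Give the probability measures on $\RR^d$ the L\'evy-Prokhorov metric, which induces weak convergence, and give the non-empty compact sets the Hausdorff metric. In the product of these complete spaces, let $X$ be the closure of
$$
X_0=\{(\Psi,E):\ \Psi\in\cD,\ \supp\Psi\subseteq E\}.
$$
Every $(\nu,E)\in X$ satisfies $[\nu]\le C_0$ and $\supp\nu\subseteq E$. Recall that convergence of Fourier transforms implies weak convergence. For $M\in\NN$, consider the following subsets of $X$.

\begin{itemize}
\item For a bad pair $(q,p)$, the set where $N_{q,p}(\nu)>M$. The norm $N_{q,p}$ can be tested on $f\in C_c(\RR^d)$, normalized by $\sup|f|\le1$ if $q=\infty$. By Fatou's lemma it is lower semicontinuous under weak convergence, so this set is open. It is dense by Lemma \ref{diverge}.

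\item For $\max\{\alpha,\beta\}<s<d$, the set where $E$ is covered by finitely many balls whose radii satisfy $\sum r_i^s<1/M$. This set is open. Given $(\Psi,E)\in X_0$, apply Lemma \ref{thin} with an exponent smaller than $s$, and replace $E$ by the union of $\supp\Psi_R$ and a fine finite net of $E$. This shows that the set is dense.
\end{itemize}

By Baire's theorem, some $(\nu,E)\in X$ lies in all of these sets with $s\in\mathbb Q$, $q\in\mathbb Q\cup\{\infty\}$ and $p\in\mathbb Q\cup\{p_1\}$. If \eqref{R} holds for a finite measure, then it continues to hold when $p$ or $q$ is increased. Every bad pair lies below one of the countably many bad pairs just used. Hence \eqref{R} fails for $\nu$ at every bad pair. Since $\Gamma(p_1)\ge p_1$, these are all the pairs that had to be excluded.

Finally, $\supp\nu$ has Hausdorff dimension at most $\max\{\alpha,\beta\}$. The opposite inequality is a standard consequence of \eqref{A} and \eqref{B}; see \cite{mattila}.

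\section{The measures $\sigma_n$}\label{sec-sigma}

In Sections \ref{sec-sigma}--\ref{sec-claim}, $\mu$ is any finite measure obeying \eqref{A} and \eqref{B}, with arbitrary $\alpha,\beta\in(0,d)$. Fix a real Schwartz function $\varphi$ with $\widehat\varphi=1$ on $B(0,1)$. For integers $n\ge0$, let
$$
R_n=2^{2n/\beta},\qquad\varphi_n(x)=R_n^d\varphi(R_nx),\qquad\sigma_n=\mu*|\varphi_n|.
$$
The measures $\sigma_n$ obey \eqref{A} uniformly in $n$, and have densities $\lesssim R_n^{d-\alpha}=2^{\kappa n}$. Write $\cG_R(x)=R^de^{-\pi R^2|x|^2}$. By the Cauchy-Schwarz inequality and \eqref{A},
$$
|(g\sigma_n)*\cG_{R_l}|^2\le(\sigma_n*\cG_{R_l})\big((|g|^2\sigma_n)*\cG_{R_l}\big)\lesssim2^{\kappa l}\,(|g|^2\sigma_n)*\cG_{R_l}.
$$
Plancherel's theorem therefore gives
\begin{equation}\label{localL2}
\int_{|\xi|\le R_l}|\widehat{gd\sigma_n}|^2\lesssim2^{\kappa l}\|g\|_{L^2(\sigma_n)}^2,\qquad
\int_{\RR^d}|\widehat{gd\sigma_n}|^2\lesssim2^{\kappa n}\|g\|_{L^2(\sigma_n)}^2.
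\end{equation}

\begin{lemma}\label{weightedL2}
Let $j\ge1$ be an integer, and let $\theta\ge0$ satisfy $\kappa-2j\le\theta<\kappa-1$. If $\theta=0$, assume also that $2j>\kappa$. Suppose that $|f|\le\one_Y$ and $\mu(Y)\le m$. Then
$$
\int|\widehat{gd\sigma_n}|^2\,|\widehat{fd\mu}|^{2j}\lesssim m^{2j+\theta-\kappa}\,2^{\theta n}\|g\|_{L^2(\sigma_n)}^2,
$$
uniformly in $f$, $g$, $m>0$ and $n\ge0$.
\end{lemma}

\begin{proof}
The left side is $\|(g\sigma_n)*(f\mu)^{*j}\|_2^2$, so we may assume that $g\ge0$ and $f=\one_Y$. Call this quantity $I$; it is finite by \eqref{localL2}. Put $\tau=\one_Y\mu$ and $U=(g\sigma_n)*\tau^{*(j-1)}$. Since $0\le U*\tau\le U*\mu$,
$$
I\le\int(U*\tau)(U*\mu)\le\int|\widehat{gd\sigma_n}|^2|\widehat\tau|^{2j-1}|\widehat\mu|.
$$
The region where $|\widehat\mu|\le|\widehat\tau|/2$ contributes at most $I/2$ and can be absorbed on the left. Elsewhere $|\widehat\tau|\le\min\{m,2|\widehat\mu|\}$. We split the remaining integral at the radii $R_0,\dots,R_n$ and use \eqref{B} and \eqref{localL2}. For $\|g\|_{L^2(\sigma_n)}=1$ this yields
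$$
I\lesssim\sum_{l=0}^n2^{(\kappa-1)l}\min\{m,2^{-l}\}^{2j-1}
=m^{2j-\kappa}\sum_{l=0}^n\min\{(2^lm)^{\kappa-1},(2^lm)^{\kappa-2j}\}.
$$
If $\theta>0$, each term of the last sum is at most $(2^lm)^\theta$, so the sum is $\lesssim(2^nm)^\theta$. If $\theta=0$, then $\kappa-2j<0<\kappa-1$, and the sum is bounded.
\end{proof}

\section{An upper bound on $\|\widehat{fd\mu}\|_p$}\label{sec-upper}

We prove part (a) of Theorems \ref{main} and \ref{second}, using the following weighted form of Theorem \ref{mmbs}. Its proof is postponed to Section \ref{sec-claim}.

\begin{claim}
Let $\omega$ be a locally finite Borel measure on $\RR^d$ and $\theta\ge0$. Suppose that
\begin{equation}\label{hyp}
\|\widehat{gd\sigma_n}\|_{L^2(\omega)}^2\le C2^{\theta n}\|g\|_{L^2(\sigma_n)}^2\qquad\forall n\ge0,\ g\in L^2(\sigma_n).
\end{equation}
Then $\|\widehat{gd\mu}\|_{L^{2+2\theta}(\omega)}\lesssim\|g\|_{L^2(\mu)}$, with a constant that depends on $\omega$ only through $C$.
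\end{claim}

We also need a standard decomposition. Say that a function has \emph{size $A$} if it is bounded by $1$ and vanishes outside a set of measure at most $A$. For $1\le q<\infty$, every integrable simple function $f$ is almost everywhere a finite sum
\begin{equation}\label{atoms}
f=\sum_{i\in\ZZ}c_i2^{-i/q}f_i,\qquad f_i\text{ of size }2^i,\quad c_i\ge0,\quad\sum_ic_i^q\lesssim\|f\|_q^q.
\end{equation}
Indeed, if $f^*$ is the decreasing rearrangement of $f$, one takes $c_i=2^{i/q}f^*(2^{i-1})$ and restricts $f$ to the sets $\{f^*(2^i)<|f|\le f^*(2^{i-1})\}$.

Let $(q,p)$ satisfy \eqref{range}. Since $\mu$ is finite, we may decrease $q$ so that $p=(1+\kappa)q'$. If $p\ge p_*$, the estimate follows from Theorem \ref{mmbs} by interpolation with the $L^1\to L^\infty$ bound. So assume $p_0<p<p_*$. Then $p/q=p-1-\kappa$, and consequently $2<q<p$. Write
$$
p=2j+s,\qquad s=2+2\theta,\qquad j\in\ZZ,\quad0\le\theta<1.
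$$
The condition $p\ge\Gamma(p_0)$ says that $2j+\theta\ge\kappa$, and $p<p_*$ says that $j+\theta<\kappa$. Hence $j\ge1$ and $\theta<\kappa-1$. If $\theta=0$, then $p>p_0$ gives $2j>\kappa$. Thus Lemma \ref{weightedL2} applies. For $f$ of size $m$, it shows that $d\omega=m^{\kappa-2j-\theta}|\widehat{fd\mu}|^{2j}d\xi$ satisfies \eqref{hyp}. Since $2j+\theta-\kappa=p/q-s/2$, the claim gives
\begin{equation}\label{mixed}
\int|\widehat{gd\mu}|^s|\widehat{fd\mu}|^{p-s}\lesssim m^{p/q-s/2}\|g\|_{L^2(\mu)}^s.
\end{equation}

Now let $f$ be any simple function, decomposed as in \eqref{atoms}, and put $w_i=2^{-i/q}|\widehat{f_id\mu}|$. By \eqref{mixed},
\begin{equation}\label{offdiag}
\int w_i^sw_l^{p-s}\lesssim2^{-\delta(l-i)},\qquad\delta=s\Big(\frac12-\frac1q\Big)>0.
\end{equation}
In particular, $\|w_i\|_p\lesssim1$. We sum the pieces by a familiar multilinear argument (cf.\ \cite{christ}). Fix an integer $M\ge p$. For $i_1\le\dots\le i_M$,
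$$
\prod_{h=1}^Mw_{i_h}^{p/M}=\big(w_{i_1}^sw_{i_M}^{p-s}\big)^{1/M}\big(w_{i_1}^{p-s}w_{i_M}^s\big)^{1/M}\prod_{1<h<M}\big(w_{i_h}^p\big)^{1/M}.
$$
By H\"older's inequality and \eqref{offdiag}, this product has integral $\lesssim2^{-\delta(i_M-i_1)/M}$. Therefore
\begin{align*}
\|\widehat{fd\mu}\|_p^p\le\int\Big(\sum_i(c_iw_i)^{p/M}\Big)^M
&\lesssim\sum_{i_1\le\dots\le i_M}2^{-\delta(i_M-i_1)/M}\sum_{h=1}^Mc_{i_h}^p\\
&\lesssim\sum_ic_i^p\lesssim\|f\|_{L^q(\mu)}^p,
\end{align*}
where the last step uses $q<p$. Simple functions are dense in $L^q(\mu)$, so \eqref{R} follows.

\section{Proof of the claim}\label{sec-claim}

We follow the method of Bak and Seeger \cite{BS}. Let $s=2+2\theta$. For $u,v\in L^1(\omega)$, define
$$
\Lambda(u,v)=\int\widehat{ud\omega}\ \overline{\widehat{vd\omega}}\,d\mu.
$$
By duality, it suffices to show that $\Lambda(u,u)\lesssim\|u\|_{L^{s'}(\omega)}^2$ for integrable simple $u$. Write $\mu=\mu*\varphi_n+(\mu-\mu*\varphi_n)$. The first term is dominated by $\sigma_n$, and by \eqref{B} the Fourier transform of the second is $O(2^{-n})$. Hence
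\begin{equation}\label{split}
|\Lambda(u,v)|\lesssim\|\widehat{ud\omega}\|_{L^2(\sigma_n)}\|\widehat{vd\omega}\|_{L^2(\sigma_n)}+2^{-n}\|u\|_{L^1(\omega)}\|v\|_{L^1(\omega)}.
\end{equation}
The dual form of \eqref{hyp} is
\begin{equation}\label{dual}
\|\widehat{ud\omega}\|_{L^2(\sigma_n)}\lesssim2^{\theta n/2}\|u\|_{L^2(\omega)}.
\end{equation}
If $\theta=0$, we finish by letting $n\to\infty$. Assume now that $\theta>0$.

Let $u$ and $v$ have sizes $A$ and $B$ with respect to $\omega$, where $A\le B$. For every $z>0$,
$$
\Lambda(u,u)\lesssim z^\theta A+z^{-1}A^2.
$$
This is trivial for $z<1$, and for $z\ge1$ it follows from \eqref{split} and \eqref{dual} with $2^n\approx z$. Taking $z=A^{2/s}$ gives $\|\widehat{ud\omega}\|_{L^2(\mu)}\lesssim A^{1/s'}$. Every modulation of $u$ also has size $A$, so this bound holds for all translates of $\mu$. Averaging against $|\varphi_n|$, we get $\|\widehat{ud\omega}\|_{L^2(\sigma_n)}\lesssim A^{1/s'}$. We return to \eqref{split} with this bound for $u$ and with \eqref{dual} for $v$, and obtain
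$$
|\Lambda(u,v)|\lesssim A^{1/s'}z^{\theta/2}B^{1/2}+z^{-1}AB\qquad\forall z>0.
$$
The choice $z=B^{2/s}(A/B)^{1/(2s)}$ yields
$$
|\Lambda(u,v)|\lesssim(AB)^{1/s'}(A/B)^\varepsilon,\qquad\varepsilon=\frac{\min\{\theta,2\}}{4s}.
$$
Finally, decompose a general simple $u$ as in \eqref{atoms}, with exponent $s'$. Since $s'\le2$,
$$
\Lambda(u,u)\lesssim\sum_{i,l}c_ic_l2^{-\varepsilon|i-l|}\lesssim\sum_ic_i^2\lesssim\|u\|_{L^{s'}(\omega)}^2.
$$
This proves the claim and completes the proof of Theorem \ref{main}.

\section{Bounded functions when $\beta>\alpha$}\label{sec-bounded}

It remains to prove Theorem \ref{second}(c). Let $\mu$ be a probability measure obeying \eqref{B}, let $|f|\le1$, and put $j=\lfloor D/2\rfloor\ge1$. If $D\ge2j+1$, then $\Gamma(D)=2j+2>D$. In this case $\mu^{*(j+1)}$ has an $L^2$ density, which dominates $|(f\mu)^{*(j+1)}|$, and the result follows from Plancherel's theorem.

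Otherwise $\frac1{2j+1}\le D-2j<1$ and $\Gamma(D)=2j+2(D-2j)$. Given $p>\Gamma(D)$, choose $0<\tau<\beta/2$ so that $\theta=d/\tau-2j$ satisfies $2j+2\theta<p$. Note that $\theta>\frac1{2j+1}$. Let $0<\lambda\le1$, and let $E$ be a bounded measurable set on which $|\widehat{fd\mu}|\ge\lambda$. Since $|\widehat{fd\mu}|\le1$, it suffices to show that
\begin{equation}\label{level}
\lambda^{2j}|E|\lesssim\lambda^{-2\theta}\log(2/\lambda).
\end{equation}

Among all covers of $E$ by dyadic cubes $I$ of side $\ell(I)\ge1$, take one that minimizes $W=\sum\ell(I)^\tau$. Frostman's construction gives a finitely supported measure $\omega$ on $E$, of mass $W$, with $\omega(I)\le\ell(I)^\tau$ for all such cubes. (Put a unit mass at one point of $E$ in each unit cube that meets $E$. Pass through the larger generations in turn, scaling the measure down on each cube that violates the bound. The maximal cubes where equality finally holds cover $E$.) Since $\tau<\beta/2$, we have $\int|\widehat\mu(\xi-\zeta)|\,d\omega(\zeta)\lesssim1$ for all $\xi$. For a suitable unimodular $u$, it follows that
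$$
\lambda^2W^2\le\Big|\int\widehat{fd\mu}\,u\,d\omega\Big|^2\le\int|\widehat{ud\omega}|^2d\mu\lesssim W.
$$
Thus $W\lesssim\lambda^{-2}$, and only $O(\log(2/\lambda))$ side lengths occur in the cover.

Let $I_1,\dots,I_J$ be the cubes of the cover with a given side $R$, and let $\xi_1,\dots,\xi_J$ be their centers. By minimality, a ball of radius $yR$ with $y\ge1$ contains $O(y^\tau)$ of these centers. Put $\sigma=\mu^{*j}$, so that $(f\mu)^{*j}=g\sigma$ with $|g|\le1$. With $e_k(x)=e^{-2\pi ix\cdot\xi_k}$, define
$$
S=\sigma*\cG_R,\qquad F_k=(ge_k\sigma)*\cG_R,\qquad M_{kl}=(e_k\overline{e_l}\,\sigma)*\cG_R.
$$
Then $|M_{kl}|\le S=M_{kk}$. Since $|\widehat\sigma(\xi)|^2\lesssim|\xi|^{-2j\tau}$ and $d-2j\tau=\tau\theta>0$, Plancherel's theorem gives
$$
\|M_{kl}\|_2^2\lesssim R^{\tau\theta}\big(1+|\xi_k-\xi_l|/R\big)^{-2j\tau}.
$$
For fixed $x$, the matrix $M(x)$ is the Gram matrix of the $e_k$ in $L^2(\cG_R(x-\cdot)\sigma)$. Therefore $\sum_k|F_k(x)|^2\le S(x)\|M(x)\|_{\mathrm{op}}$. We estimate the entries with $|\xi_k-\xi_l|\le yR$ by Schur's test, and the others by the Hilbert-Schmidt norm:
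$$
\|M(x)\|_{\mathrm{op}}\lesssim y^\tau S(x)+\Big(\sum_{|\xi_k-\xi_l|>yR}|M_{kl}(x)|^2\Big)^{1/2}.
$$
Integrating in $x$ and applying the Cauchy-Schwarz inequality, we find
$$
\sum_k\int_{I_k}|\widehat{fd\mu}|^{2j}\lesssim\sum_k\|F_k\|_2^2\lesssim R^{\tau\theta}\big(y^\tau+J^{1/2}y^{\tau(1/2-j)}\big).
$$
With $y^\tau=J^{1/(2j+1)}$, the right side is $\lesssim(JR^\tau)^\theta\le W^\theta\lesssim\lambda^{-2\theta}$. Summing over the side lengths proves \eqref{level}.

\end{document}
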